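\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wto}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ls}{Ls}
\newcommand{\eli}{\Gamma\text{-}\liminf_{n}}
\newcommand{\els}{\Gamma\text{-}\limsup_{n}}
\newcommand{\elim}{\Gamma\text{-}\lim_{n}}
\newcommand{\weli}{\Gamma(w^\ast)\text{-}\liminf_{n}}
\newcommand{\wels}{\Gamma(w^\ast)\text{-}\limsup_{n}}
\newcommand{\welim}{\Gamma(w^\ast)\text{-}\lim_{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
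\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A Short Proof of the Duality for $\Gamma$-Convergence]{A Short Proof of the Duality for the $\Gamma$-Convergence of Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correa, P\'erez-Aros and Santander proved that, in a weakly compactly generated (WCG) Banach space and for equicoercive conjugates, three modes of convergence of convex functions agree: $\Gamma$-convergence in norm, sequential weak$^\ast$ $\Gamma$-convergence of the conjugates, and normalized norm--weak$^\ast$ graphical convergence of the subdifferentials. Their proof passes through the separable case, rich families and projectional skeletons. We give a short proof that treats all WCG spaces at once. The dual recovery sequence comes from one separation argument and one induction, and weak compactness is needed only to take a cluster point.
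We also prove the implications that hold without equicoercivity. In that case, convergence of the conjugates implies convergence of the subdifferentials exactly when dual recovery sequences exist on the range of the limit subdifferential. The original proof assumes such sequences tacitly, and an example in $\ell_2$ shows that they may fail to exist.
\end{abstract}

\maketitle

\section{Introduction}

A convex minimization problem can be described by its objective function, by the conjugate of that function, or by its subdifferential. When the problem is approximated, one would like to be able to check convergence in whichever description is most convenient. Wijsman \cite{Wijsman} showed that in finite dimensions the first two descriptions lead to the same convergence. Mosco \cite{Mosco69,Mosco71} obtained the corresponding result in reflexive spaces for the convergence that bears his name, and Attouch \cite{Attouch77,AttouchBook} characterized that convergence by means of subdifferentials.

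For the $\Gamma$-convergence of De Giorgi and Franzoni \cite{DGF}, conjugation exchanges the strong and the weak topologies. The classical statement is the following (see \cite{Joly,AS}).

\begin{theorem}\label{thm:classical}
Let $f,f_n$ be proper lower semicontinuous convex functions on a separable reflexive Banach space, with $(f_n)$ equicoercive. Then $(f_n)$ $\Gamma$-converges to $f$ in the weak topology if and only if $(f_n^\ast)$ $\Gamma$-converges to $f^\ast$ in norm.
\end{theorem}

Weakly compactly generated (WCG) spaces include both the separable and the reflexive ones. In this class, Fitzpatrick and Lewis \cite{FL} related weak$^\ast$ convergence of bounded convex sets to pointwise convergence of their support functions. Zagrodny \cite{Zagrodny} obtained weak$^\ast$ convergence of subgradients for Mosco convergent sequences that are bounded on an open set. Recently, Correa, P\'erez-Aros and Santander \cite{CPS} extended Theorem~\ref{thm:classical} to WCG spaces, with the norm topology on the space and the weak$^\ast$ topology on its dual, and added a characterization of Attouch type. Their theorem is the subject of this note.

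\section{The contribution}

The difficulty in \cite{CPS} is to build a weak$^\ast$ convergent recovery \emph{sequence} for the conjugates when dual balls are not weak$^\ast$ metrizable. There, the separable case is handled first, by a double regularization, a weak$^\ast$ closure formula for infimal convolutions and an interchange of limits. The result is then lifted by means of several rich families of separable subspaces, the Mackey topology, and a characterization of WCG spaces by projectional skeletons. We know of no other proof.

We replace all of this by two steps. First, separating an epigraph from a compact convex set gives functionals that have almost the right conjugate value and are almost correct at finitely many prescribed points. Second, we choose these points \emph{while} we choose the sequence: each new term adds finitely many points at which later terms are tested. A weak cluster point argument then shows that convergence at the test points is already weak$^\ast$ convergence. No projection, renorming or structure theorem for WCG spaces is used, and the separable case is not treated separately. Apart from basic functional analysis and convex duality, we quote only the Br{\o}ndsted--Rockafellar theorem and Rockafellar's integration formula. These two serve only for the statement about subdifferentials, which rests on them in \cite{CPS} as well.

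The equivalence theorem is proved under exactly the hypotheses of \cite{CPS}. One of the accompanying implications needs a correction. Without equicoercivity, \cite[Theorem~5.7]{CPS} asserts that convergence of the conjugates implies convergence of the subdifferentials. Its proof starts from a dual recovery sequence, whereas the definition of the $\Gamma$-limit in \cite{CPS} provides only an infimum over sequences. We prove the implication when recovery sequences exist, show that their existence is necessary, and give a counterexample to the literal statement (Example~\ref{ex:l2}).

Several ingredients are borrowed. Restricting the functions to compact convex sets that contain a sequence with bounded values is an idea of \cite[Subsection~8.1]{CPS}. Lemma~\ref{lem:test} is the device familiar from proofs of the Eberlein--\v{S}mulian theorem (see \cite{Whitley}). The alternating choice of points and functionals amounts to a winning strategy in Gruenhage's convergence game \cite{Gruenhage}. That such strategies exist in the dual ball of a WCG space is known, through the Amir--Lindenstrauss theorem \cite{AL}; here we write one down directly. The first half of Corollary~\ref{cor:duality} is a form of a result attributed to Mosco (see \cite[Theorem~7.5.1]{AF} and \cite{PZ}). The arguments on subdifferentials follow Attouch \cite{AttouchBook}, Combari and Thibault \cite{CT}, and \cite[Section~10]{CPS}. What we add is the direct construction in Section~\ref{sec:proof-liminf} and the exact role of recovery sequences.

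\section{Outline of the Manuscript}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} states the results and gives two examples. Section~\ref{sec:tools} recalls the classical theorems that we quote and proves two lemmas. The recovery sequence is constructed in Section~\ref{sec:proof-liminf}. Section~\ref{sec:proof-duality} derives the duality of $\Gamma$-limits, and Section~\ref{sec:proof-main} completes the proof of the main result, Theorem~\ref{thm:main}.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Notation and basic definitions}

Throughout, $X$ is a real Banach space with dual $X^\ast$. We write $\to$ for norm convergence and $\wto$ for weak$^\ast$ convergence. Weak$^\ast$ convergent sequences are bounded, so
\begin{equation}\label{eq:pairing}
x_n\to x \ \text{ and }\ x_n^\ast\wto x^\ast
\quad\Longrightarrow\quad \inner{x_n^\ast}{x_n}\to\inner{x^\ast}{x}.
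\end{equation}
The space $X$ is \emph{WCG} if it contains a weakly compact set whose linear span is dense. Whenever $X$ is WCG, $K$ denotes a fixed nonempty set of this kind.

The conjugate of $f\colon X\to[-\infty,\infty]$ is $f^\ast(x^\ast):=\sup_{x\in X}\{\inner{x^\ast}{x}-f(x)\}$, and $\dom f:=\{x: f(x)<\infty\}$. If $f$ is proper, lower semicontinuous (lsc) and convex, then $f^\ast$ is proper and $f(x)=\sup_{x^\ast}\{\inner{x^\ast}{x}-f^\ast(x^\ast)\}$. We identify the subdifferential of such a function with its graph,
\[
\partial f:=\{(x,x^\ast)\in X\times X^\ast : f(x)+f^\ast(x^\ast)=\inner{x^\ast}{x}\}.
\]

\subsection{Limits of functions and of subdifferentials}

As in \cite{CPS}, all limits are sequential. For functions $h_n$ on a topological space $(Y,\tau)$, put
\begin{equation}\label{eq:gamma}
\begin{aligned}
\Gamma(\tau)\text{-}\liminf_n h_n(y)&:=\inf\Big\{\liminf_n h_n(y_n): y_n\xrightarrow{\tau}y\Big\},\\
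\Gamma(\tau)\text{-}\limsup_n h_n(y)&:=\inf\Big\{\limsup_n h_n(y_n): y_n\xrightarrow{\tau}y\Big\}.
\end{aligned}
\end{equation}
If both equal $h$, we write $h=\Gamma(\tau)\text{-}\lim_n h_n$. A \emph{recovery sequence} at $y$ is then a sequence $y_n\xrightarrow{\tau}y$ with $\limsup_n h_n(y_n)\le h(y)$. The symbol $\tau$ is omitted for the norm topology.

We use two standard remarks. If $n_1<n_2<\cdots$ and $y_k\xrightarrow{\tau}y$, then filling the missing indices with $y$ gives
\begin{equation}\label{eq:subseq}
\Gamma(\tau)\text{-}\liminf_n h_n(y)\le\liminf_k h_{n_k}(y_k).
\end{equation}
In the norm topology, a diagonal argument shows that $\els f_n(x)\le\alpha\in\R$ if and only if
\begin{equation}\label{eq:criterion}
\begin{gathered}
\text{for every $\eps>0$ and all large $n$ there is $u\in X$}\\
\text{with $\norm{u-x}\le\eps$ and $f_n(u)\le\alpha+\eps$,}
\end{gathered}
\end{equation}
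and that recovery sequences always exist (see \cite[Chapter~8]{DalMaso}).

The set $\Li\partial f_n$ consists of the pairs $(x,x^\ast)$ for which there are $(x_n,x_n^\ast)\in\partial f_n$, defined for all large $n$, with $x_n\to x$ and $x_n^\ast\wto x^\ast$. The set $\Ls\partial f_n$ is defined in the same way along subsequences. We write $\partial f_n\xrightarrow{G(\norm{\cdot}\times w^\ast)}\partial f$ if $\Ls\partial f_n\subset\partial f\subset\Li\partial f_n$.

\section{Limits of convex functions and subdifferentials}\label{sec:main}

The sequence $(f_n^\ast)$ is called \emph{equicoercive} if, for every sequence $(x_n^\ast)$ in $X^\ast$,
\begin{equation}\label{eq:equi}
\sup_n f_n^\ast(x_n^\ast)<\infty\quad\Longrightarrow\quad\sup_n\norm{x_n^\ast}<\infty .
\end{equation}
We begin with \cite[Theorem~5.1]{CPS}, which is the technical core of that paper.

\begin{theorem}\label{thm:liminf}
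Let $X$ be WCG and let $f_n\colon X\to\R\cup\{\infty\}$ be proper lsc convex functions. Assume that \eqref{eq:equi} holds and that $\dom\els f_n\neq\emptyset$. Then
\[
\Big(\eli f_n\Big)^\ast=\wels f_n^\ast ,
\]
and the infimum defining the right-hand side is attained at every point.
\end{theorem}

For convergent sequences this leads to the duality of $\Gamma$-limits.

\begin{corollary}\label{cor:duality}
Let $X$ be WCG and let $f,f_n\colon X\to\R\cup\{\infty\}$ be proper lsc convex functions. If $f^\ast=\welim f_n^\ast$, then $f=\elim f_n$. Conversely, if $f=\elim f_n$ and \eqref{eq:equi} holds, then $f^\ast=\welim f_n^\ast$, with a recovery sequence at every point.
\end{corollary}

The main result is \cite[Theorem~5.7]{CPS}, with the role of recovery sequences made explicit.

\begin{theorem}\label{thm:main}
Let $X$ be WCG and let $f,f_n\colon X\to\R\cup\{\infty\}$ be proper lsc convex functions. Consider the statements:
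\begin{enumerate}
\item[\textup{(a)}] $f^\ast=\welim f_n^\ast$.
\item[\textup{(b)}] $\partial f_n\xrightarrow{G(\norm{\cdot}\times w^\ast)}\partial f$, and there are $(a,a^\ast)\in\partial f$ and $(a_n,a_n^\ast)\in\partial f_n$ such that $a_n\to a$, $a_n^\ast\wto a^\ast$ and $f_n(a_n)\to f(a)$.
\item[\textup{(c)}] $f=\elim f_n$.
\item[\textup{(r)}] For every $x^\ast$ in the range of $\partial f$ there is a sequence $z_n^\ast\wto x^\ast$ with $\limsup_n f_n^\ast(z_n^\ast)\le f^\ast(x^\ast)$.
\end{enumerate}
If \eqref{eq:equi} holds, then \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent. Without \eqref{eq:equi},
\[
\textup{(a)}\Longrightarrow\textup{(c)}
\qquad\text{and}\qquad
\textup{(b)}\Longleftrightarrow\big[\textup{(c)}\text{ and }\textup{(r)}\big].
\]
\end{theorem}

Suppose that (a) is understood to include the existence of recovery sequences, as in the proof in \cite{CPS}. Then it contains (r), and we obtain (a)$\Rightarrow$(b)$\Rightarrow$(c) with no coercivity assumption, as stated there. With definition \eqref{eq:gamma} alone, the first of these implications is false.

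\begin{example}\label{ex:l2}
Let $X=X^\ast=\ell_2$ with its usual basis $(e_n)$. Put $h_n(te_n):=\exp(-t)$ for $t\in\R$, and $h_n:=\infty$ outside $\R e_n$. Let $f_n:=h_n^\ast$, so that $f_n^\ast=h_n$, and let $f:=0$.

A weakly convergent sequence of the form $(t_ke_{n_k})$, with $n_k\to\infty$, has limit $0$. Hence both limits in \eqref{eq:gamma} are $\infty$ away from the origin. At the origin both are $0$, because $h_n\ge0$ and $te_n\wto0$ for every fixed $t$. Thus (a) holds.

On the other hand, $(x_n,x_n^\ast)\in\partial f_n$ means that $x_n^\ast=t_ne_n$ and $\inner{e_n}{x_n}=-\exp(-t_n)$ for some $t_n\in\R$. If $(x_n)$ converges in norm, then $\inner{e_n}{x_n}\to0$, so $t_n\to\infty$ and $(x_n^\ast)$ is unbounded. Therefore $\Li\partial f_n=\emptyset$, and (b) fails.
\end{example}

The first assertion of Corollary~\ref{cor:duality} is stated in \cite[Corollary~5.6]{CPS} for every Banach space. For sequential limits some hypothesis on the space is needed, which is why we prove this assertion instead of quoting it.

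\begin{example}\label{ex:linf}
On $X=\ell_\infty$ let $f_n(x):=\max\{x(n),0\}$ and $f:=0$. Then $f_n^\ast$ is the indicator function of the segment $[0,e_n^\ast]$, where $e_n^\ast$ is the $n$th coordinate functional. Suppose that $(t_ke_{n_k}^\ast)$ converges weak$^\ast$, where $n_1<n_2<\cdots$. Testing against the characteristic functions of $\{n_2,n_4,\dots\}$ and of $\{n_1,n_3,\dots\}$ gives $t_k\to0$. It follows that $\welim f_n^\ast$ is the indicator function of $\{0\}$, which is $f^\ast$. However, the $f_n$ are $1$-Lipschitz and take the value $1$ at $(1,1,\dots)$, so they do not $\Gamma$-converge to $f$.
\end{example}

\section{Some Preliminary Results}\label{sec:tools}

We first recall three classical theorems. None of them is needed for Theorem~\ref{thm:liminf}. In each, $X$ is any Banach space and $h\colon X\to\R\cup\{\infty\}$ is proper, lsc and convex.

\begin{theorem}[Fenchel duality \cite{Rock66}]\label{thm:fenchel}
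For $x\in X$ and $R>0$,
\[
\inf_{u\in X}\{h(u)+R\norm{u-x}\}=\max_{\norm{y^\ast}\le R}\{\inner{y^\ast}{x}-h^\ast(y^\ast)\}.
\]
\end{theorem}

\begin{theorem}[Br{\o}ndsted--Rockafellar \cite{BR}]\label{thm:BR}
Let $\eps,\lambda>0$ and suppose that $h(u)+h^\ast(z^\ast)-\inner{z^\ast}{u}\le\eps$. Then there is $(x,x^\ast)\in\partial h$ with $\norm{x-u}\le\eps/\lambda$ and $\norm{x^\ast-z^\ast}\le\lambda$. In particular, $\partial h\ne\emptyset$.
\end{theorem}

\begin{theorem}[Rockafellar {\cite[Theorem~B and its proof]{Rock70}}]\label{thm:rock}
For $(x_0,x_0^\ast)\in\partial h$ and $u\in X$,
\[
h(u)-h(x_0)=\sup\sum_{i=0}^m\inner{x_i^\ast}{x_{i+1}-x_i},
\]
where the supremum is over $m\ge0$ and $(x_1,x_1^\ast),\dots,(x_m,x_m^\ast)\in\partial h$, with $x_{m+1}:=u$.
\end{theorem}

The first lemma contains the easy half of the duality.

\begin{lemma}\label{lem:easy}
For any functions $f_n\colon X\to\R\cup\{\infty\}$,
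\[
\Big(\eli f_n\Big)^\ast\le\wels f_n^\ast,
\qquad
\Big(\els f_n\Big)^\ast\le\weli f_n^\ast .
\]
\end{lemma}

\begin{proof}
Let $x_n\to x$ and $x_n^\ast\wto x^\ast$. In the inequality $\inner{x_n^\ast}{x_n}-f_n(x_n)\le f_n^\ast(x_n^\ast)$, pass to the upper (respectively, lower) limit, using \eqref{eq:pairing}. Then take the supremum over $x$ and $(x_n)$, and the infimum over $(x_n^\ast)$.
\end{proof}

The second lemma is the only place where weak compactness enters.

\begin{definition}
Let $X$ be WCG. A \emph{test set} for $x_1^\ast,\dots,x_n^\ast\in X^\ast$ is a finite set $F\subset K$ such that for every $x\in K$ there is $y\in F$ with $|\inner{x_i^\ast}{x-y}|\le1/n$ for $i=1,\dots,n$.
\end{definition}

Test sets exist because $(x_1^\ast,\dots,x_n^\ast)$ maps $K$ onto a bounded subset of $\R^n$.

\begin{lemma}\label{lem:test}
Let $X$ be WCG, let $(x_n^\ast)$ be a bounded sequence in $X^\ast$, and let $D\subset K$ contain a test set for $x_1^\ast,\dots,x_n^\ast$ for every $n$. If a subsequence of $(x_n^\ast)$ converges (respectively, converges to $0$) at every point of $D$, then it does so at every point of $X$.

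In particular, every bounded sequence in $X^\ast$ has a weak$^\ast$ convergent subsequence.
\end{lemma}

\begin{proof}
The points at which the subsequence converges (respectively, converges to $0$) form a linear subspace $V\supset D$. It is norm closed, because the sequence is bounded, and hence it is weakly closed.

Let $x\in K$. For each $n$ choose $y_n\in D$ with $|\inner{x_i^\ast}{x-y_n}|\le1/n$ for $i\le n$, and let $y$ be a weak cluster point of $(y_n)$ in $K$. Then $y\in V$, and $\inner{x_i^\ast}{y}=\inner{x_i^\ast}{x}$ for every $i$. Hence $x\in V$. So $V$ contains $K$, and therefore $V=X$.

For the last assertion, which goes back to \cite{AL}, let $D$ be a countable union of test sets, one for each $n$, and extract a diagonal subsequence that converges on $D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:liminf}}\label{sec:proof-liminf}

\begin{proof}
Put $g:=\eli f_n$. By Lemma~\ref{lem:easy}, it suffices to find, for each $x^\ast$ with $g^\ast(x^\ast)<\infty$, a sequence $x_n^\ast\wto x^\ast$ with $\limsup_n f_n^\ast(x_n^\ast)\le g^\ast(x^\ast)$. Since $\dom g\ne\emptyset$, the value $g^\ast(x^\ast)$ is finite. Replace $f_n$ by $f_n-\inner{x^\ast}{\cdot}+g^\ast(x^\ast)$. This turns $f_n^\ast$ into $f_n^\ast(x^\ast+\cdot)-g^\ast(x^\ast)$ and preserves the hypotheses. We may thus assume that $g\ge0$, and we must find $x_n^\ast\wto0$ with $\limsup_n f_n^\ast(x_n^\ast)\le0$.

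For a finite set $F\subset X$ and $\eps>0$, let
\[
S_n(F,\eps):=\{y^\ast\in X^\ast: f_n^\ast(y^\ast)\le\eps \text{ and } |\inner{y^\ast}{x}|\le\eps\text{ for all }x\in F\}.
\]

\textbf{Claim 1:} \textit{For fixed $F$ and $\eps$, the set $S_n(F,\eps)$ is nonempty for all large $n$.}

Since $\dom\els f_n\ne\emptyset$, there are a convergent sequence $(a_n)$ and $M>0$ such that $f_n(a_n)\le M$ for all large $n$. Put $t:=(M+\eps)/\eps$, and let $Q$ be the closed convex hull of the points
\[
0,\qquad a_j,\qquad a_j\pm tx\qquad(j\in\N,\ x\in F).
\]
These points form a relatively compact set, so $Q$ is norm compact. For all large $n$ we have $f_n>-\eps$ on $Q$. Otherwise, compactness and \eqref{eq:subseq} would give a point of $Q$ at which $g\le-\eps$.

For such $n$, with $f_n(a_n)\le M$, separate the compact convex set $Q\times\{-\eps\}$ strictly from the closed convex set $\epi f_n$. The separating hyperplane is not vertical, because $(a_n,-\eps)$ and $(a_n,f_n(a_n))$ lie on opposite sides of it. It is therefore the graph of an affine function $\ell=\inner{y^\ast}{\cdot}-c$ with
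\[
\ell\le f_n\ \text{ on }X\qquad\text{and}\qquad\ell>-\eps\ \text{ on }Q.
\]
Hence $f_n^\ast(y^\ast)\le c=-\ell(0)<\eps$. For $x\in F$ we also have
\[
-\eps<\ell(a_n\pm tx)\le M\pm t\inner{y^\ast}{x},
\]
so $|\inner{y^\ast}{x}|<(M+\eps)/t=\eps$. Thus $y^\ast\in S_n(F,\eps)$.

\medskip
\textbf{Claim 2:} \textit{There is a sequence $x_n^\ast\wto0$ with $\limsup_n f_n^\ast(x_n^\ast)\le0$.}

We choose the functionals $x_n^\ast$ together with finite sets $\emptyset=F_1\subset F_2\subset\cdots$ in $K$. Suppose that $F_1,\dots,F_n$ and $x_1^\ast,\dots,x_{n-1}^\ast$ have been chosen. Let $k_n$ be the largest $k\in\{1,\dots,n\}$ with $S_n(F_k,1/k)\ne\emptyset$, and pick
\[
x_n^\ast\in S_n(F_{k_n},1/k_n).
\]
If there is no such $k$, put $k_n:=0$ and pick any $x_n^\ast\in\dom f_n^\ast$. Then let $F_{n+1}$ be the union of $F_n$ and a test set for $x_1^\ast,\dots,x_n^\ast$.

For each $k$, Claim~1 applied to $F_k$ and $1/k$ gives $k_n\ge k$ for all large $n$. So $k_n\to\infty$. It follows that $\limsup_n f_n^\ast(x_n^\ast)\le0$, and that $\inner{x_n^\ast}{x}\to0$ for every $x\in D:=\bigcup_kF_k$. Each $f_n^\ast(x_n^\ast)$ is finite, so these values are bounded above, and $(x_n^\ast)$ is bounded by \eqref{eq:equi}. Lemma~\ref{lem:test} now gives $x_n^\ast\wto0$.
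\end{proof}

\section{Proof of Corollary~\ref{cor:duality}}\label{sec:proof-duality}

\begin{proof}
Suppose that $f=\elim f_n$ and that \eqref{eq:equi} holds. Lemma~\ref{lem:easy} and Theorem~\ref{thm:liminf} give
\[
f^\ast\le\weli f_n^\ast\le\wels f_n^\ast=f^\ast,
\]
and Theorem~\ref{thm:liminf} also provides the recovery sequences.

Now suppose only that $f^\ast=\welim f_n^\ast$. By Lemma~\ref{lem:easy} we have $(\eli f_n)^\ast\le f^\ast$, and conjugating once more gives $\eli f_n\ge f$. It remains to show that $\els f_n(x)\le f(x)$ for $x\in\dom f$.

Since $f^\ast$ is proper, there is a weak$^\ast$ convergent, hence bounded, sequence $(z_n^\ast)$ with $\limsup_n f_n^\ast(z_n^\ast)<\infty$. So there is $L>0$ such that, for all large $n$ and all $u\in X$,
\begin{equation}\label{eq:minorant}
f_n(u)\ge\inner{z_n^\ast}{u}-f_n^\ast(z_n^\ast)\ge-L-L\norm{u-x}.
\end{equation}
Fix $R>L$. By Theorem~\ref{thm:fenchel} there are $y_n^\ast$ with $\norm{y_n^\ast}\le R$ and
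\[
m_n:=\inf_{u\in X}\{f_n(u)+R\norm{u-x}\}=\inner{y_n^\ast}{x}-f_n^\ast(y_n^\ast).
\]
By Lemma~\ref{lem:test}, there is a subsequence along which $m_n$ tends to its upper limit and $y_n^\ast$ converges weak$^\ast$ to some $y^\ast$. Then \eqref{eq:subseq} gives
\[
\limsup_n m_n\le\inner{y^\ast}{x}-f^\ast(y^\ast)\le f(x).
\]
Hence for all large $n$ there is $u_n$ with $f_n(u_n)+R\norm{u_n-x}\le f(x)+1/R$. Using \eqref{eq:minorant}, we obtain
\[
f_n(u_n)\le f(x)+\frac1R
\qquad\text{and}\qquad
\norm{u_n-x}\le\frac{f(x)+L+1/R}{R-L}.
\]
As $R$ may be taken arbitrarily large, \eqref{eq:criterion} holds with $\alpha=f(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

By Corollary~\ref{cor:duality}, (a) implies (c), and under \eqref{eq:equi} statement (c) implies both (a) and (r). So it remains to prove that (b) is equivalent to the conjunction of (c) and (r). This part is valid in every Banach space.

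\subsection{Proof that (c) and (r) imply (b)}

\begin{proof}
Let $n_1<n_2<\cdots$, and let $(x_k,x_k^\ast)\in\partial f_{n_k}$ satisfy $x_k\to x$ and $x_k^\ast\wto x^\ast$. By (c), Lemma~\ref{lem:easy} and \eqref{eq:subseq},
\[
\liminf_k f_{n_k}(x_k)\ge f(x),\qquad \liminf_k f_{n_k}^\ast(x_k^\ast)\ge f^\ast(x^\ast).
\]
On the other hand,
\[
f_{n_k}(x_k)+f_{n_k}^\ast(x_k^\ast)=\inner{x_k^\ast}{x_k}\to\inner{x^\ast}{x}\le f(x)+f^\ast(x^\ast).
\]
Together these relations force
\begin{equation}\label{eq:values}
(x,x^\ast)\in\partial f\qquad\text{and}\qquad f_{n_k}(x_k)\to f(x).
\end{equation}
In particular, $\Ls\partial f_n\subset\partial f$.

Next let $(x,x^\ast)\in\partial f$. Take a recovery sequence $u_n\to x$ from (c), and $z_n^\ast\wto x^\ast$ from (r). The positive numbers
\[
\eps_n:=f_n(u_n)+f_n^\ast(z_n^\ast)-\inner{z_n^\ast}{u_n}+1/n
\]
are finite for large $n$ and tend to $0$. Theorem~\ref{thm:BR} with $\lambda=\sqrt{\eps_n}$ gives $(x_n,x_n^\ast)\in\partial f_n$ with $\norm{x_n-u_n}\le\sqrt{\eps_n}$ and $\norm{x_n^\ast-z_n^\ast}\le\sqrt{\eps_n}$. Hence $(x,x^\ast)\in\Li\partial f_n$. By \eqref{eq:values} we also have $f_n(x_n)\to f(x)$, so any pair in the nonempty set $\partial f$ can serve as $(a,a^\ast)$.
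\end{proof}

\subsection{Proof that (b) implies (c) and (r)}

\begin{proof}
Let $(p,p^\ast)\in\partial f$, and let $(p_n,p_n^\ast)\in\partial f_n$ satisfy $p_n\to p$ and $p_n^\ast\wto p^\ast$. We claim that
\begin{equation}\label{eq:increments}
\liminf_n\,[f_n(u_n)-f_n(p_n)]\ge f(u)-f(p)\qquad\text{whenever }u_n\to u.
\end{equation}
Consider a chain $(x_0,x_0^\ast)=(p,p^\ast),(x_1,x_1^\ast),\dots,(x_m,x_m^\ast)$ in $\partial f$, and put $x_{m+1}:=u$. By (b), each $(x_i,x_i^\ast)$ with $1\le i\le m$ is the norm--weak$^\ast$ limit of pairs $(x_{i,n},x_{i,n}^\ast)\in\partial f_n$. Put $(x_{0,n},x_{0,n}^\ast):=(p_n,p_n^\ast)$ and $x_{m+1,n}:=u_n$. Adding the subgradient inequalities and using \eqref{eq:pairing}, we get
\[
f_n(u_n)-f_n(p_n)\ge\sum_{i=0}^m\inner{x_{i,n}^\ast}{x_{i+1,n}-x_{i,n}}
\longrightarrow\sum_{i=0}^m\inner{x_i^\ast}{x_{i+1}-x_i}.
\]
Taking the supremum over chains and applying Theorem~\ref{thm:rock} proves \eqref{eq:increments}.

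With $(p_n,p_n^\ast)=(a_n,a_n^\ast)$, inequality \eqref{eq:increments} gives $\eli f_n\ge f$. With $(p,p^\ast)$ arbitrary and $u_n=a_n$, it gives $\limsup_n f_n(p_n)\le f(p)$. Hence $f_n(p_n)\to f(p)$, and
\[
f_n^\ast(p_n^\ast)=\inner{p_n^\ast}{p_n}-f_n(p_n)\to f^\ast(p^\ast).
\]
This proves (r).

Finally, let $x\in\dom f$ and $\eps>0$. Choose $z^\ast$ with $f(x)+f^\ast(z^\ast)-\inner{z^\ast}{x}\le\eps$. Theorem~\ref{thm:BR} with $\lambda=1+\norm{z^\ast}$ gives $(p,p^\ast)\in\partial f$ with $\norm{p-x}\le\eps/\lambda$ and $\norm{p^\ast}\le2\lambda$. Thus
\[
f(p)\le f(x)+\inner{p^\ast}{p-x}\le f(x)+2\eps .
\]
For the corresponding sequence $(p_n)$ and all large $n$, we then have $\norm{p_n-x}\le3\eps$ and $f_n(p_n)\le f(x)+3\eps$. By \eqref{eq:criterion}, $\els f_n(x)\le f(x)$. This proves (c).
\end{proof}

\end{document}
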